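\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks]{hyperref}

\numberwithin{equation}{section}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{letterthm}{Theorem}
\renewcommand{\theletterthm}{\Alph{letterthm}}
{\theoremstyle{definition}\newtheorem{remark}[lemma]{Remark}}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\om}{\omega}
\newcommand{\actson}{\curvearrowright}
\newcommand{\symdiff}{\mathbin{\vartriangle}}

\begin{document}

\begin{center}
{\LARGE\bf A short construction of Bernoulli actions\\[0.5ex] of every Krieger type}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}\noindent
We give a short proof of the theorem of Berendschot and Vaes that each countably infinite amenable group has nonsingular Bernoulli actions of type II$_1$, II$_\infty$ and III$_\lambda$, $0 \leq \lambda \leq 1$. One construction covers all types. The invariant functions of its Maharam extension are computed directly from a variance estimate and the martingale convergence theorem, so that conservativeness never has to be proved.
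\end{abstract}

\section{Introduction}

A countable group $G$ acts on a product space $X_0^G$ by shifting the coordinates. When these coordinates are independent and identically distributed, the action preserves the probability measure. When they are independent but have different laws, the action can still be nonsingular, and one may ask which Krieger types occur in this way.

For $G = \Z$, Hamachi \cite{Ham81} found an example of type III and Kosloff \cite{Kos09} one of type III$_1$. Vaes and Wahl \cite{VW17} obtained type III$_1$ for all infinite amenable groups, and Kosloff and Soo \cite{KS20} did the same for type III$_\lambda$ with $0 < \lambda < 1$. On the other hand, $\Z$ has no Bernoulli action of type II$_\infty$ over a two point base space \cite{BKV19}. Allowing infinite base spaces, Berendschot and Vaes settled the question for amenable groups. The purpose of this note is to give an elementary proof of their theorem.

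\begin{letterthm}[{\cite[Theorem A]{BV20}}]\label{thmA}
Let $G$ be a countably infinite amenable group. Each of the types II$_1$, II$_\infty$ and III$_\lambda$, $\lambda \in [0,1]$, is the type of an essentially free, ergodic, nonsingular Bernoulli action of $G$.
\end{letterthm}

Here a \emph{Bernoulli action} is given by equivalent probability measures $(\mu_h)_{h \in G}$ on a standard Borel space $X_0$, through
$$G \actson (X,\mu) = \prod_{h \in G} (X_0,\mu_h) : (g \cdot x)_h = x_{g^{-1}h} \; .$$
All our examples come from specializing the parameters in the following result, which is a form of \cite[Theorem B]{BV21}.

\begin{letterthm}\label{thmB}
Let $G$ be a countably infinite amenable group, and let $a_n \in \R$ and $c_n > 0$ for $n \geq 1$. There is an essentially free, ergodic, nonsingular Bernoulli action $G \actson (X,\mu)$, with $\mu$ nonatomic, whose associated flow is the tail boundary flow of the random walk with independent steps $a_n N_n$, where $N_n$ is Poisson distributed with mean $c_n$.
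\end{letterthm}

The proof of Theorem \ref{thmA} in \cite{BV20} treats the types III$_\lambda$, III$_0$ and II$_\infty$ by three different constructions. It relies on a theory of strong conservativeness and on a comparison with the action of the finite permutations of $G$. Danilenko and Kosloff \cite{DK20} gave a second proof, using Poisson suspensions. They establish conservativeness by a second moment criterion, pass to the Maharam extension by Maharam's theorem, and apply the Schmidt--Walters theorem \cite{SW82}. The types are then computed in four separate sections, using among other things restricted infinite products of measures. This approach was extended to locally compact groups in \cite{Dan21}. Poisson suspensions with a prescribed associated flow were constructed in \cite{BV21}.

We end with a description of the method. Our space is a stack of layers. The $n$th layer is a measure preserving Bernoulli action with Poisson marginals, whose measure has been altered on a F{\o}lner set $F_n$. This model is taken from \cite[Section 1]{DK20}. We choose the later sets $F_{n+1}, F_{n+2},\ldots$ only after fixing a large set $L_n \subset G$ that moves $F_n$ to disjoint positions. Then $L_n$ almost preserves the measure on the later layers, while it turns a cylinder set in the first $n$ layers into many independent copies. An invariant function has nearly the same average on all these copies. By the weak law of large numbers, this common value is close to its global average, and martingale convergence then identifies the function. This argument, Proposition \ref{prop.main}, takes the place of all the recurrence and mixing theory mentioned above.

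F{\o}lner sets were already interlaced with families of disjoint translates in the proof of \cite[Theorem 5.6]{BV20}, in order to prove that the type II$_\infty$ example is recurrent. What is new here, to our knowledge, is the use of this device to read off all invariant functions of the Maharam extension at once. The link between types and tail boundaries goes back to \cite{CW88}, and to \cite{BV20} for Bernoulli actions. Our choices of parameters are modeled on those of \cite{BV20,DK20}. For type III$_\lambda$ we use the classical derivation of the Choquet--Deny theorem from the Hewitt--Savage law.

\section{Preliminaries}

\subsection{Nonsingular actions and their type}

Let $G \actson (X,\mu)$ be a nonsingular action on a standard probability space. Define $\om(g,x)$ by $\mu(g \cdot A) = \int_A e^{\om(g,x)} \, d\mu(x)$. The \emph{Maharam extension} is the action
$$G \actson X \times \R : g \cdot (x,t) = (g \cdot x , t + \om(g,x)) \; ,$$
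where $\R$ carries Lebesgue measure. Translation in $t$ acts on the algebra $L^\infty(X \times \R)^G$ of invariant functions, and this is the \emph{associated flow}. A \emph{period} of the flow is a real number that acts trivially.

For a Borel function $b : X \to \R$, the measure $e^b \mu$ is invariant if and only if
\begin{equation}\label{eq.cob}
\om(g,x) = b(x) - b(g \cdot x) \quad\text{for all $g \in G$ and a.e.\ $x \in X$.}
\end{equation}
In that case $t + b(x)$ is $G$-invariant, so that the flow has no nonzero period.

Suppose that the action is ergodic and $\mu$ is nonatomic. An invariant measure $e^b \mu$ is then unique up to a scalar. The action is of type II$_1$ if such a measure exists and is finite, of type II$_\infty$ if it exists and is infinite, and of type III if it does not exist. It is of type III$_\lambda$, $0 < \lambda < 1$, if the flow is the translation action on $\R / (\log \lambda)\Z$, and of type III$_1$ if the flow is trivial. The remaining type III actions are of type III$_0$.

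\subsection{Tail functions of a random walk}

Write $\Z_+ = \{0,1,2,\ldots\}$. Let $N_1,N_2,\ldots : X \to \Z_+$ be independent random variables, let $a_k \in \R$ and put $S_n = a_1 N_1 + \cdots + a_n N_n$, with $S_0 = 0$. We call $f \in L^\infty(X \times \R)$ a \emph{tail function} if for every $n \geq 0$ there is a Borel function $\Phi_n$ such that
\begin{equation}\label{eq.tail}
f(x,t) = \Phi_n\bigl(t + S_n(x), N_{n+1}(x), N_{n+2}(x),\ldots\bigr) \quad\text{a.e.}
\end{equation}
Equivalently, $f(x,t-S_n(x))$ is a.e.\ a function of $t$ and $(N_k(x))_{k > n}$. The \emph{tail boundary flow} is the action of $\R$ on the tail functions by translation in $t$.

\subsection{Classical results}

Apart from the Borel--Cantelli lemma, we use only the following facts.
\begin{itemize}
\item \emph{F{\o}lner's criterion.} If $G$ is infinite and amenable, $K \subset G$ is finite and $\varepsilon > 0$, there are arbitrarily large finite sets $F \subset G$ with $|gF \symdiff F| \leq \varepsilon |F|$ for all $g \in K$. Adding $K$ to a very large such set, with $\varepsilon/2$ in place of $\varepsilon$, we can arrange that $K \subset F$.
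\item \emph{Martingale convergence.} If a refining sequence of countable partitions generates the $\sigma$-algebra of $(X,\mu)$ and $f \in L^\infty(X)$, then the average of $f$ over the $n$th cell containing $x$ tends to $f(x)$ for a.e.\ $x$.
\item \emph{Zero-one laws.} Let $\xi_1,\xi_2,\ldots$ be independent. A random variable that is a.e.\ a function of $(\xi_k)_{k > n}$ for every $n$ is a.e.\ constant (Kolmogorov). If the $\xi_k$ are also identically distributed, a function of $(\xi_k)_{k \geq 1}$ that is a.e.\ invariant under each finite permutation of the indices is a.e.\ constant (Hewitt--Savage \cite{HS55}).
\end{itemize}

\section{Ergodicity and the associated flow}\label{sec.flow}

Fix a countably infinite amenable group $G = \{g_1,g_2,\ldots\}$ and numbers $a_n \in \R$, $c_n > 0$. Denote by $\pi(s)$ the Poisson distribution with mean $s$.

\subsection{The construction}

Let $F_1 \subset F_2 \subset \cdots$ be nonempty finite sets with union $G$, to be specified below. On $Y = \Z_+^G$, consider the shift invariant measure
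$$\nu_n = \pi\bigl(e^{a_n} c_n / |F_n|\bigr)^G \; .$$
Let $\rho_n$ be the product measure obtained from $\nu_n$ by replacing the marginals at the sites $h \in F_n$ by $\pi(c_n/|F_n|)$. On $X = Y^\N$, we put
$$\mu = \rho_1 \times \rho_2 \times \cdots \quad\text{and}\quad m_n = \nu_1 \times \cdots \times \nu_n \times \rho_{n+1} \times \rho_{n+2} \times \cdots \; .$$
We write the points of $X$ as $x = (x_{n,h})$, call $(x_{n,h})_{h \in G}$ the $n$th \emph{layer} of $x$, and let $G$ act by $(g \cdot x)_{n,h} = x_{n,g^{-1}h}$. Grouping the coordinates according to $h$ gives $(X,\mu) = \prod_{h \in G} (\Z_+^\N,\mu_h)$. Any two sites belong to $F_n$ for all large $n$, so any two of the product measures $\mu_h$ differ in only finitely many Poisson factors and are equivalent. Thus $G \actson (X,\mu)$ is a Bernoulli action.

Define
$$N_n(x) = \sum_{h \in F_n} x_{n,h} \quad\text{and}\quad S_n = a_1 N_1 + \cdots + a_n N_n \; .$$
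Under $\mu$, the $N_n$ are independent with law $\pi(c_n)$. The formula for the Poisson weights gives $d\nu_n/d\rho_n = \exp(a_n N_n - c_n(e^{a_n}-1))$, and hence
\begin{equation}\label{eq.density}
\frac{dm_n}{d\mu} = Z_n^{-1} e^{S_n} \quad\text{where}\quad Z_n = \exp\Bigl( \sum_{k=1}^n c_k (e^{a_k}-1) \Bigr) \; .
\end{equation}
An \emph{$n$-block} is a subset of $X$ obtained by prescribing the values $x_{k,h}$ for all $k \leq n$ and $h \in F_n$. The $n$-blocks form a countable partition of $X$, and $S_n$ is constant on each of them. These partitions refine one another and generate the Borel $\sigma$-algebra. For an $n$-block $C$, the positive numbers $\mu(C)$ and $m_n(C)$ do not depend on $F_{n+1},F_{n+2},\ldots$.

We now choose the sets $F_n$ by induction, together with auxiliary finite sets $L_n \subset G$. Start from $F_0 = L_0 = \emptyset$. At stage $n \geq 1$, make the following two choices.
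\begin{enumerate}
\item Put $K_n = F_{n-1} \cup L_{n-1} \cup \{g_n\}$. Choose a finite set $F_n \supset K_n$ with
\begin{equation}\label{eq.folner}
c_n (1+e^{a_n}) \, \frac{|g F_n \symdiff F_n|}{|F_n|} \leq 2^{-n} \quad\text{for all $g \in K_n$.}
\end{equation}
\item Choose a finite family $\cC_n$ of $n$-blocks of total $\mu$-measure at least $1-2^{-n}$. Then choose a finite set $L_n$ such that the sets $g F_n$, $g \in L_n$, are pairwise disjoint and
\begin{equation}\label{eq.large}
|L_n| \, m_n(C) \geq 4^n \quad\text{for all $C \in \cC_n$.}
\end{equation}
This is possible because $G$ is infinite: each new element of $L_n$ only has to avoid a finite set.
\end{enumerate}

\subsection{The Radon--Nikodym cocycle}

For $n \geq 1$ and $g \in G$, put
$$E_{n,g} = \{x \in X \mid N_k(g \cdot x) = N_k(x) \;\;\text{for all $k > n$}\} \; .$$
This set increases with $n$ and involves only the layers $k > n$.

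\begin{lemma}\label{lem.rn}
The following statements hold.
\begin{enumerate}
\item If $g \in F_n \cup L_n$, then $m_n(E_{n,g}) = \mu(E_{n,g}) \geq 1-2^{-n}$. In particular, $\bigcup_n E_{n,g}$ is conull for every $g \in G$.
\item We have $m_n(g \cdot A) = m_n(A)$ for all Borel sets $A \subset E_{n,g}$.
\item The action $G \actson (X,\mu)$ is nonsingular, and $\om(g,x) = S_n(x) - S_n(g \cdot x)$ for a.e.\ $x \in E_{n,g}$.
\end{enumerate}
\end{lemma}
\begin{proof}
1.\ Let $k > n$, so that $g \in K_k$. If $N_k(g \cdot x) \neq N_k(x)$, then $x_{k,h} \neq 0$ for some $h \in g^{-1} F_k \symdiff F_k$. A Poisson variable is nonzero with probability at most its mean. By \eqref{eq.folner}, the event in question therefore has probability at most $2^{-k}$. Now sum over $k > n$.

2.\ Each $\nu_k$ is invariant and $d\rho_k / d\nu_k$ is a function of $N_k$. So $\rho_k$ and its translate $A \mapsto \rho_k(g \cdot A)$ coincide on the subset of $Y$ where $N_k \circ g = N_k$. Taking the product over all layers, $m_n$ and its translate coincide on $E_{n,g}$.

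3.\ By point 2 and \eqref{eq.density}, we have $\mu(g \cdot A) = \int_A \exp(S_n(x) - S_n(g \cdot x)) \, d\mu(x)$ for $A \subset E_{n,g}$. By point 1, both the sets $E_{n,g}$ and their images $g \cdot E_{n,g} = E_{n,g^{-1}}$ increase to conull sets.
\end{proof}

\subsection{Invariant functions of the Maharam extension}

\begin{proposition}\label{prop.main}
A function $f \in L^\infty(X \times \R)$ is $G$-invariant if and only if it is a tail function.
\end{proposition}
\begin{proof}
By Lemma \ref{lem.rn}, on $E_{n,g} \times \R$ the element $g$ leaves all arguments of $\Phi_n$ in \eqref{eq.tail} unchanged a.e. So tail functions are invariant.

Conversely, let $f$ be invariant with $|f| \leq 1$. Put
$$f_n(x,t) = f(x,t-S_n(x)) \quad\text{and}\quad h_n(t) = \int_X f_n(x,t) \, dm_n(x) \; .$$
Fix $n$ and $C \in \cC_n$. By point 3 of Lemma \ref{lem.rn}, a.e.\ $t \in \R$ satisfies
$$f_n(g \cdot x,t) = f_n(x,t) \quad\text{for all $g \in G$ and a.e.\ $x \in E_{n,g}$.}$$
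Fix such a $t$, and write $I(A)$ for the average of $f_n(\cdot,t)$ over a set $A$ with respect to $m_n$.

Let $g \in L_n$ and $E = E_{n,g}$. By point 2 of the lemma, the sets $C \cap E$ and $g \cdot (C \cap E)$ have the same $m_n$-measure, and $f_n(\cdot,t)$ has the same integral over both. Since $C$ involves only the first $n$ layers, $m_n(g \cdot C) = m_n(C)$ and $C$ is independent of $E$. The remaining parts of $C$ and of $g \cdot C$ thus both have measure $m_n(C \setminus E) \leq 2^{-n} m_n(C)$. It follows that
\begin{equation}\label{eq.same}
|I(C) - I(g \cdot C)| \leq 2 \cdot 2^{-n} \quad\text{for all $g \in L_n$.}
\end{equation}
The sets $g \cdot C$, $g \in L_n$, are independent, because they involve the disjoint sets of sites $g F_n$. So under $m_n$, the function
$$u = \frac{1}{|L_n| \, m_n(C)} \sum_{g \in L_n} 1_{g \cdot C}$$
has mean $1$ and variance at most $(|L_n| \, m_n(C))^{-1}$, which is at most $4^{-n}$ by \eqref{eq.large}. Therefore,
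$$\Bigl| \frac{1}{|L_n|} \sum_{g \in L_n} I(g \cdot C) - h_n(t) \Bigr| = \Bigl| \int_X f_n(\cdot,t) \, (u-1) \, dm_n \Bigr| \leq 2^{-n} \; .$$
Together with \eqref{eq.same}, this gives $|I(C) - h_n(t)| \leq 3 \cdot 2^{-n}$.

On $C$, the function $S_n$ has a constant value $S_n(C)$, and so $m_n$ and $\mu$ are proportional on $C$ by \eqref{eq.density}. Replacing $t$ by $t + S_n(C)$, we have shown that
\begin{equation}\label{eq.key}
\Bigl| \frac{1}{\mu(C)} \int_C f(x,t) \, d\mu(x) - h_n(t + S_n(C)) \Bigr| \leq 3 \cdot 2^{-n}
\end{equation}
for a.e.\ $t$, all $n$ and all $C \in \cC_n$. By the Borel--Cantelli lemma, for a.e.\ $x$ the $n$-block containing $x$ belongs to $\cC_n$ for all large $n$. Martingale convergence and \eqref{eq.key} now give
\begin{equation}\label{eq.limit}
f(x,t) = \lim_{n \to \infty} h_n(t + S_n(x)) \quad\text{a.e.}
\end{equation}
Such a limit is a tail function, since for $l \geq n$ the number $t + S_l(x)$ is determined by $t + S_n(x)$ and $(N_k(x))_{k > n}$.
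\end{proof}

\begin{proof}[Proof of Theorem \ref{thmB}]
The action is nonsingular by Lemma \ref{lem.rn}, and Proposition \ref{prop.main} identifies the flow. An invariant $f \in L^\infty(X)$ is a tail function that does not depend on $t$. It is thus a function of $(N_k)_{k > n}$ for every $n$, and it is constant by Kolmogorov's law. So the action is ergodic.

The coordinates $x_{1,h}$, $h \notin F_1$, are independent with the same nondegenerate law. Hence $\mu$ is nonatomic. If $g \neq e$, there are infinitely many disjoint pairs $\{h,gh\} \subset G \setminus F_1$, and a fixed point of $g$ satisfies $x_{1,h} = x_{1,gh}$ for all of them. So the fixed points of $g$ form a null set.
\end{proof}

\section{Bernoulli actions of each type}

\begin{proof}[Proof of Theorem \ref{thmA}]
We take the action of Section \ref{sec.flow} with the following parameters.

\medskip\noindent
{\bf Type II$_1$.} Take $a_n = 0$ and $c_n = 1$. Then $\rho_n = \nu_n$, so that $\mu$ is invariant.

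\medskip\noindent
{\bf Type II$_\infty$.} Take $a_n = n$ and $c_n = 2^{-n}$. As $\sum_n \mu(N_n \neq 0) < \infty$, the increasing limit $b = \lim_n S_n$ is finite a.e. By Lemma \ref{lem.rn}, it satisfies \eqref{eq.cob}, so $e^b \mu$ is invariant. By \eqref{eq.density}, the total mass of this measure is at least $Z_n \geq \exp(2^{-n}(e^n-1))$ for every $n$, and hence is infinite.

\medskip\noindent
{\bf Type III$_\lambda$, $0 < \lambda \leq 1$.} Take $c_n = 1$, and let $a_n$ be $\alpha$ for odd $n$ and $\beta$ for even $n$. The pairs $(N_{2k-1},N_{2k})$ are independent and identically distributed, and $S_{2n}$ is symmetric in the first $n$ of them. Let $f$ be a tail function. By \eqref{eq.tail}, for a.e.\ $t$ the function $f(\cdot,t)$ depends only on these pairs and is a.e.\ invariant under their finite permutations. The Hewitt--Savage law gives $f(x,t) = \varphi(t)$ a.e., for some $\varphi \in L^\infty(\R)$.

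By \eqref{eq.tail} with $n=2$, the function $\varphi(t - \alpha N_1 - \beta N_2)$ is a.e.\ a function of $t$ and $(N_k)_{k > 2}$. The pair $(N_1,N_2)$ is independent of $(N_k)_{k>2}$ and takes every value in $\Z_+^2$ with positive probability. So $\varphi$ has the periods $\alpha$ and $\beta$. Conversely, every $\varphi$ with these periods is a tail function. The associated flow is therefore the translation action on $\R / \overline{\alpha \Z + \beta \Z}$. For $\lambda < 1$, the choice $\alpha = \beta = -\log \lambda$ gives type III$_\lambda$. The choice $\alpha = 1$, $\beta = \sqrt{2}$ gives type III$_1$.

\medskip\noindent
{\bf Type III$_0$.} Take $a_n = 2^n$ and $c_n = 1$. Since $S_l - S_n \in 2^n \Z$ for $l \geq n$, the function $\exp(2\pi i \, 2^{-n}(t + S_n(x)))$ is a tail function. Every period of the flow thus lies in $\bigcap_n 2^n \Z = \{0\}$. This excludes type III$_\lambda$ with $\lambda > 0$.

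Suppose that some measure $e^b \mu$ is invariant. Then $\arctan(t + b(x))$ is invariant, and hence a tail function. So $b - S_n$ is a function of $(N_k)_{k > n}$, which implies that $b - 2^n N_n$ is independent of $N_n$. Given the value of $b - 2^n N_n$, at most one value of $N_n$ results in $|b| < 2^{n-1}$. All atoms of $\pi(1)$ have mass at most $1/e$, so that $\mu(|b| < 2^{n-1}) \leq 1/e$ for all $n$. This is impossible, because $b$ is finite. So the action is of type III$_0$.
\end{proof}

The proof of Theorem \ref{thmA} is now complete. The examples in \cite{BV20} have the further properties that they are weakly mixing and that their type is stable. We check that ours do as well.

\begin{proposition}
Let $G \actson (X,\mu)$ be as in Section \ref{sec.flow}, and let $G \actson (W,\eta)$ be ergodic and probability measure preserving. Then the diagonal action $G \actson X \times W$ is ergodic and has the same associated flow and type as $G \actson X$.
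\end{proposition}
\begin{proof}
It suffices to show that an invariant $f \in L^\infty(X \times \R \times W)$ with $|f| \leq 1$ does not depend on $w \in W$. We follow the proof of Proposition \ref{prop.main}, with $f_n$, $h_n$ and $I$ now also depending on $w$. Put $D_g(w) = I(g \cdot C)(w) - h_n(t,w)$. The argument for \eqref{eq.same}, applied to $C$ and to $X$, gives
$$|D_e(w) - D_g(g \cdot w)| \leq 4 \cdot 2^{-n} \quad\text{for all $g \in L_n$ and a.e.\ $w$.}$$
The functions $m_n(C)^{-1} 1_{g \cdot C} - 1$, $g \in L_n$, are orthogonal in $L^2(m_n)$, with squared norm at most $m_n(C)^{-1}$. Bessel's inequality gives $\sum_{g \in L_n} |D_g(w)|^2 \leq m_n(C)^{-1}$. By \eqref{eq.large}, the mean of $|D_g(w)|$ over $g \in L_n$ is then at most $2^{-n}$. As $\eta$ is invariant, we get $\int_W |D_e| \, d\eta \leq 5 \cdot 2^{-n}$.

These bounds are summable, so as in \eqref{eq.limit} we obtain $f(x,t,w) = \lim_n h_n(t+S_n(x),w)$ a.e. For a.e.\ $w$, the function $f(\cdot,\cdot,w)$ is thus a tail function, and hence is $G$-invariant. Comparing this with the invariance of $f$ gives $f(x,t,g \cdot w) = f(x,t,w)$ a.e. The ergodicity of $G \actson W$ concludes the proof.
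\end{proof}

\begin{remark}
The base space can be taken countable. When choosing $F_n$, require in addition that $|F_n| \geq 2^n c_n$. The means of the Poisson factors of each $\mu_h$ are then summable, so that $\mu_h$ is concentrated on the finitely supported sequences in $\Z_+^\N$.
\end{remark}

\end{document}
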